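\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{Multiple-error-correcting perfect codes\\ in products of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $e$-perfect codes, $e\ge2$, in Cartesian products of complete
graphs of arbitrary orders, also known as perfect mixed codes.
Suppose that all factors but at most two have the same order $q$, and that
$q$ is a prime power or $e\ge3$. We prove that every nontrivial perfect code
then has the parameters of a binary repetition code, a Golay code, or a
code of Etzion and Greenberg. For $q=4$, the same holds with a Doob graph in
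place of the equal factors. For any number of different prime-power orders,
not all equal, we prove that $e=O(\log Q)$, where $Q$ is the largest order.
\end{abstract}

\section{Introduction}\label{s:intro}

A set $C$ of vertices of a connected graph is an \emph{$e$-perfect code} if
every vertex lies within distance $e$ of exactly one element of $C$.
We call it \emph{nontrivial} if $e\ge1$ and $|C|\ge2$. Distinct codewords
are at distance at least $2e+1$. We write $K_q$ for the complete graph of
order $q\ge2$ and $\times$ for the Cartesian product. The \emph{Hamming
graph} $H(n,q)$ is the $n$th power of $K_q$. A \emph{Doob graph} of diameter
$n$ is obtained from $H(n,4)$ by replacing one or more pairs of factors with
the Shrikhande graph; it has the same intersection array as $H(n,4)$.

For several families of distance-regular graphs, the parameters of perfect
codes are now known. In Doob graphs, only $e=1$ is possible \cite{KM};
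such codes were constructed for about two thirds of the admissible graphs
in \cite{Krotov14} and for all of them in \cite{Krotov18}. Delsarte's
conjecture for Johnson graphs was proved recently \cite{EZZ,ZZ}. For
Hamming graphs, the answer is known if $q$ is a prime power \cite{Tiet,ZL}
or $e\ge3$ \cite{Best,Hong}. The case of $e\le2$ and other $q$ is open;
see \cite{Bennett} for recent progress.

Much less is known for $K_{q_1}\times\dots\times K_{q_N}$ when the orders
$q_i$ differ. Perfect codes in these graphs are called \emph{mixed}.
Partitions of vector spaces give many examples with $e=1$ \cite{HS}.
For $e\ge2$, we know of only one family, due to Etzion and Greenberg
\cite{EG}. Let $n=4^{c+1}$, $c\ge1$. The extended Hamming code of length $n$
is the union of $n/2$ disjoint translates of the extended Preparata code
\cite{BLW}. Appending to each word the number of its translate gives a
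$2$-perfect code in $K_{n/2}\times H(n,2)$. Thus one factor of a different
order already permits an infinite family with $e=2$.
Necessary conditions for perfect mixed codes, including a version of
Lloyd's theorem, are given in \cite{Heden,vanWee,EG}. They are harder to use
than in a Hamming graph, because the Lloyd polynomial has one variable for
each order.

We prove two theorems. The first extends the classification of
multiple-error-correcting perfect codes to graphs with two arbitrary
complete factors.

\begin{theorem}\label{th:two}
Let $G=K_{t_1}\times K_{t_2}\times\Gamma$, where $\Gamma$ is $H(n,q)$, or
$q=4$ and $\Gamma$ is a Doob graph. Let $e\ge2$; if $e=2$, assume that $q$
is a prime power. Then $G$ has a nontrivial $e$-perfect code if and only if
one of the following holds:
\begin{itemize}
\item[\rm(i)] $G=H(2e+1,2)$;
\item[\rm(ii)] $e=3$ and $G=H(23,2)$, or $e=2$ and $G=H(11,3)$;
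\item[\rm(iii)] $e=2$ and $G=K_{2\cdot4^c}\times H(4^{c+1},2)$ for some
$c\ge1$.
\end{itemize}
\end{theorem}

The second puts no restriction on how many different orders occur, or how
often.

\begin{theorem}\label{th:log}
There is an absolute constant $\gamma$ with the following property.
Let $q_1,\dots,q_N$ be not all equal, let $Q$ be the largest of them, and
assume that a most frequent one is a prime power. If
$K_{q_1}\times\dots\times K_{q_N}$ has a nontrivial $e$-perfect code, then
$e\le\gamma\log Q\le\gamma\log N$.
\end{theorem}

These results fall short of a full classification. They do not settle the
open case $e\le2$ for Hamming graphs, and with three or more exceptional
factors they give only restrictions.

The main tool is Lemma~\ref{l:balanced}: the roots of certain Lloyd
polynomials are not only integers, but are evenly distributed modulo every
prime power coprime to $q$. It can be viewed as a nonlinear analogue of
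Delsarte's theorem \cite{Delsarte} that the weights of a projective
two-weight code differ by a power of the characteristic. The comparison of
the prime-to-$p$ parts of the roots follows the idea of \cite{Tiet}.

Section~\ref{s:prel} collects the known facts that we use.
Sections~\ref{s:div} and~\ref{s:lloyd} contain the combinatorial and the
spectral restrictions. Theorem~\ref{th:two} is proved in
Section~\ref{s:e2} for $e=2$ and in Section~\ref{s:e3} for $e\ge3$; there
we also settle the case $e\ge3$ for all orders up to $16$.
Theorem~\ref{th:log} is proved in Section~\ref{s:log}, and
Section~\ref{s:open} states the remaining questions.

\section{Polynomials of Hamming and Doob graphs}\label{s:prel}

Let $\Gamma$ be $H(n,q)$ or, with $q=4$, a Doob graph of diameter $n$.
Denote its adjacency matrix by $A$ and its degree by $k=n(q-1)$.
The \emph{Krawtchouk polynomial} $P_i(x,n)$ is the coefficient of $z^i$ in
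$(1-z)^x(1+(q-1)z)^{n-x}$. The following facts are standard \cite{BCN}.

The distance-$i$ matrix of $\Gamma$ is $v_i(A)$, where $v_0=1$,
$v_1=\theta$, and
\begin{equation}\label{eq:rec}
(i+1)v_{i+1}=\bigl(\theta-i(q-2)\bigr)v_i-(n-i+1)(q-1)v_{i-1}.
\end{equation}
So $i!\,v_i$ is monic with integer coefficients. Two vertices at distance
$i$ are joined by $i!$ shortest paths. The eigenvalues of $A$ are $k-qx$,
$x=0,\dots,n$, and $v_i(k-qx)=P_i(x,n)$. The orthogonal projector
$E_\theta$ onto the eigenspace of $\theta=k-qx$ has the entry
$q^{-n}P_x(i,n)$ at every pair of vertices at distance $i$. In particular,
\begin{equation}\label{eq:int}
q^nE_\theta\quad\text{is an integer matrix.}
\end{equation}

The polynomials $v_0,\dots,v_n$ are orthogonal with respect to the form
$\operatorname{tr}(R(A)S(A))$. For $1\le m\le n$, the roots of $v_m$ are
real, simple, and less than $k$, and none of them is a root of $v_{m-1}$.
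They are the eigenvalues of the symmetric tridiagonal matrix with diagonal
entries $i(q-2)$, $0\le i<m$, and off-diagonal entries
$\sqrt{i(n-i+1)(q-1)}$, $1\le i<m$. Hence they satisfy
\begin{equation}\label{eq:roots}
|\theta|\le(m-1)(q-2)+2\sqrt{(m-1)k}.
\end{equation}

We use two classical results.

\begin{thmA}[\cite{Tiet,ZL,KM}]
Let $e\ge2$ and let $q$ be a prime power. Then $H(N,q)$ has a nontrivial
$e$-perfect code exactly in cases {\rm(i)} and {\rm(ii)} of
Theorem~\ref{th:two}. A Doob graph has no such code.
\end{thmA}

\begin{thmB}[\cite{Hong}, see also \cite{Best}]
If $q\ge3$, $e\ge3$, and $N\ge2e+1$, then the Lloyd polynomial
$P_e(y-1,N-1)$ has a non-integer root $y$.
\end{thmB}

The existence part of Theorem~\ref{th:two} follows from Theorem~A and
\cite{EG}. Only nonexistence remains to be proved.

\section{Divisibility conditions}\label{s:div}

For a set $R$ of coordinates of $K_{q_1}\times\dots\times K_{q_N}$, let
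$\sigma_j(R)$ be the coefficient of $z^j$ in $\prod_{i\in R}(1+(q_i-1)z)$.
Part (a) of the next lemma is the usual counting condition for the Steiner
system formed by the codewords of minimum weight.

\begin{lemma}\label{l:div}
Suppose that $K_{q_1}\times\dots\times K_{q_N}$ has a nontrivial
$e$-perfect code.
\begin{itemize}
\item[\rm(a)] If $1\le j\le e+1$ and $|R|=N-e-1+j$, then $\binom{e+j}{j}$
divides $\sigma_j(R)$.
\item[\rm(b)] If $2\le2j\le e+1$ and $\{a_1,b_1\},\dots,\{a_j,b_j\}$ are
disjoint pairs of coordinates, then $\binom{e+j}{j}$ divides
$\prod_{i=1}^j(q_{a_i}-q_{b_i})$. In particular, all $q_i$ are congruent
modulo $e+1$.
\item[\rm(c)] $eq_i\le N-1$ for every $i$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that the zero word is a codeword. Say that $y$ \emph{extends}
$w$ if they agree on the support of $w$. The codeword that covers a word of
weight $e+1$ has weight $2e+1$ and extends it. Conversely, a codeword of
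weight $2e+1$ covers every word of weight $e+1$ that it extends.

(a) Fix a word $w$ whose support is the complement of $R$. It has
$\sigma_j(R)$ extensions of weight $e+1$. Each codeword of weight $2e+1$
extending $w$ covers exactly $\binom{e+j}{j}$ of them.

(b) Choose a set $R_0$ of $N-e-1$ coordinates outside the pairs, and let
$R$ consist of $R_0$ and one element of each pair. The alternating sum of
$\prod_{i\in R}(1+(q_i-1)z)$ over the $2^j$ choices is
$$z^j\prod_{i=1}^j(q_{a_i}-q_{b_i})\prod_{i\in R_0}(1+(q_i-1)z).$$
Take the coefficient of $z^j$ and apply (a).

(c) Fix a word of weight $e$ that is zero in the coordinate $i$. Putting a
nonzero symbol there gives $q_i-1$ words of weight $e+1$. They are covered
by distinct codewords, each with $e$ further nonzero coordinates. These
sets of $e$ coordinates are disjoint, since the code distance is at least
$2e+1$. So $(q_i-1)e\le N-e-1$.
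\end{proof}

To apply (b), we need pairs of coordinates with different orders.

\begin{lemma}\label{l:pairs}
If a most frequent value among $q_1,\dots,q_N$ occurs $N-s$ times, then
there are $\min(s,\lfloor N/2\rfloor)$ disjoint pairs $\{a,b\}$ with
$q_a\ne q_b$.
\end{lemma}

\begin{proof}
Sort the values, put $M=\max(N-s,\lceil N/2\rceil)$, and pair $i$ with
$i+M$ for $1\le i\le N-M$.
\end{proof}

\section{A refinement of Lloyd's theorem}\label{s:lloyd}

In this section, $C$ is a nontrivial $e$-perfect code in
$$G=K_{t_1}\times\dots\times K_{t_s}\times\Gamma,\qquad 2\le s\le e,$$
and $V$ is the size of a ball of radius $e$ in $G$. Note that
$n+s\ge2e+1$. The projection of $C$ to $\Gamma$ is injective, and its image
has minimum distance at least $2e+1-s$. We name the symbols so that
$(0,\dots,0,c)\in C$ for some vertex $c$ of $\Gamma$.

For each $i$, take an integer function $u_i$ on $K_{t_i}$ that is either
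identically $1$ or has zero sum. Let $\tau_i\in\{t_i,0\}$ be its sum. Then
$u_i$ is an eigenvector of $K_{t_i}$ with the eigenvalue $\tau_i-1$. Define
an integer function on $\Gamma$ by
\begin{equation}\label{eq:g}
g(y)=\sum_{(a_1,\dots,a_s,y)\in C}u_1(a_1)\cdots u_s(a_s).
\end{equation}
We have $g(c)=u_1(0)\cdots u_s(0)$. Every ball of radius $e$ contains one
codeword. Multiplying this equality for the center $(a_1,\dots,a_s,y)$ by
$u_1(a_1)\cdots u_s(a_s)$ and summing over $a_1,\dots,a_s$, we obtain
\begin{equation}\label{eq:lloyd}
L_\tau(A)g=\tau_1\cdots\tau_s\cdot\mathbf1,\qquad
L_\tau=\sum_{S\subseteq\{1,\dots,s\}}\ \prod_{j\in S}(\tau_j-1)
\sum_{i=0}^{e-|S|}v_i .
\end{equation}
The polynomial $e!\,L_\tau$ is monic of degree $e$ and has integer
coefficients. The value $L_\tau(k-qx)$ is the coefficient of $z^e$ in
$$(1-z)^{x-1}(1+(q-1)z)^{n-x}\prod_{j=1}^s(1+(\tau_j-1)z).$$
In particular,
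\begin{align}
L_{\tau_1,0,\dots,0}(k-qx)&=P_e(x+s-2,n+s-2)
 +(\tau_1-1)P_{e-1}(x+s-2,n+s-2),\label{eq:one}\\
L_{0,\dots,0}(k-qx)&=P_e(x+s-1,n+s-1).\label{eq:zero}
\end{align}

\begin{lemma}\label{l:smooth}
Every $t_i$ divides $q^n$. Hence every prime divisor of $V$ divides $q$.
\end{lemma}

\begin{proof}
Let $\delta_a$ be the indicator of the symbol $a$, and put
$u_i=\delta_0-\delta_1$ for $i\ge2$. Let $g'$ and $g''$ be the functions
\eqref{eq:g} for $u_1=\mathbf1$ and $u_1=t_1\delta_0-\mathbf1$,
respectively. Then $g'+g''=t_1h$ with an integer function $h$. By
\eqref{eq:lloyd}, $L_{t_1,0,\dots,0}(A)g'=0$ and $L_{0,\dots,0}(A)g''=0$.
By \eqref{eq:one}, a common root of these two polynomials would give a
common root of two consecutive Krawtchouk polynomials, so there is none.

Let $E$ be the sum of $E_\theta$ over the eigenvalues that are roots of
$L_{t_1,0,\dots,0}$. Then $t_1Eh=g'$. Since $g'(c)=1$, it follows from
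\eqref{eq:int} that $q^n/t_1$ is an integer. The other $t_i$ are treated in
the same way. Finally, $V$ divides the order $t_1\cdots t_sq^n$ of $G$.
\end{proof}

\begin{lemma}\label{l:main}
Put $L=L_{t_1,\dots,t_s}$ and $m=e-\lceil s/2\rceil$.
\begin{itemize}
\item[\rm(a)] $L$ has an integer root. Moreover, it has an integer root
strictly between any two consecutive roots of $v_m$.
\item[\rm(b)] If $\theta_1,\dots,\theta_r$ are distinct integer roots of
$L$, then $\prod_i(k-\theta_i)$ divides $e!\,V$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If all $u_i=\mathbf1$, then $g$ is the indicator of the projection of
$C$. Put $\mu(\theta)=\|E_\theta g\|^2/|C|$. By \eqref{eq:lloyd}, every
$\theta\ne k$ in the support of $\mu$ is a root of $L$. There is at least
one such $\theta$, because $g$ is not constant.

For $1\le i\le2m\le2e-s$ we have $\langle g,v_i(A)g\rangle=0$. Therefore
$$\sum_\theta\mu(\theta)R(\theta)=q^{-n}\operatorname{tr}R(A)
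\qquad\text{whenever }\deg R\le2m.$$
Let $\alpha<\beta$ be consecutive roots of $v_m$, and take
$R=v_m^2/((\theta-\alpha)(\theta-\beta))$. The right side is zero by
orthogonality, and $R\ge0$ outside $(\alpha,\beta)$. If the support of
$\mu$ missed $(\alpha,\beta)$, then $R$, and hence $v_m$, would vanish on
it. This is impossible, since $\operatorname{tr}v_m(A)^2>0$. As $\beta<k$,
the point of the support found in $(\alpha,\beta)$ is a root of $L$.

(b) The quotient of $e!\,L$ by $\prod_i(\theta-\theta_i)$ has integer
coefficients, and $L(k)=V$.
\end{proof}

A finite set of integers is \emph{balanced modulo $M$} if the numbers of
its elements in any two residue classes modulo $M$ differ by at most one.

\begin{lemma}\label{l:balanced}
Let $s=2$ and $\tau_1\tau_2=0$. Then $L_\tau$ has $e$ distinct roots
$k-qx_1,\dots,k-qx_e$, where the $x_i$ are integers. The set
$\{x_1,\dots,x_e\}$ is balanced modulo every prime power coprime to $q$.
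\end{lemma}

\begin{proof}
Choose $u_i\in\{\mathbf1,\delta_0-\delta_1\}$ with the sums $\tau_i$. Then
$L_\tau(A)g=0$, $g(c)=1$, and $g$ vanishes at the other vertices within
distance $2e-2$ of $c$. Take a vertex $y_j$ at distance $j$ from $c$ for
each $j=0,\dots,e-1$, and consider the matrix
$$B=\bigl((A^ig)(y_j)\bigr)_{0\le i,j\le e-1}.$$
Its entry $(i,j)$ counts the walks of length $i$ from $y_j$ to $c$. This
number is $0$ for $i<j$ and $j!$ for $i=j$. So
$\det B=\prod_{j=0}^{e-1}j!$.

Let $\theta_1,\dots,\theta_r$ be the eigenvalues of $A$ that are roots of
$L_\tau$; thus $r\le e$. We have
$(A^ig)(y_j)=\sum_{l}\theta_l^i\,(E_{\theta_l}g)(y_j)$. Since $B$ is
nonsingular, $r=e$. Taking determinants gives
$$\prod_{l<l'}(\theta_{l'}-\theta_l)\cdot
\det\bigl((E_{\theta_l}g)(y_j)\bigr)=\prod_{j=0}^{e-1}j!\,.$$
By \eqref{eq:int}, the denominator of the last determinant divides a power
of $q$. Let $\ell$ be a prime not dividing $q$. It follows that the
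exponent of $\ell$ in $\prod_{l<l'}(x_{l'}-x_l)$ is at most its exponent in
$\prod_j j!$, which is the same product of differences for the set
$\{0,\dots,e-1\}$.

For any set of $e$ integers, this exponent is the sum over $a\ge1$ of the
number of pairs congruent modulo $\ell^a$. By convexity, the $a$th term is
minimal exactly for the sets balanced modulo $\ell^a$. All terms are
minimal for $\{0,\dots,e-1\}$, so they are all minimal for
$\{x_1,\dots,x_e\}$.
\end{proof}

\section{Two exceptional factors, radius 2}\label{s:e2}

\begin{proposition}\label{p:e2}
Theorem~\ref{th:two} holds for $e=2$.
\end{proposition}

\begin{proof}
Let $q$ be a power of a prime $p$, and let $G$ have a nontrivial
$2$-perfect code. By Lemma~\ref{l:smooth}, $t_1$, $t_2$, and $V$ are powers
of $p$. The case $t_1=t_2=q$ is Theorem~A, so assume $t=t_1\ne q$. From
\eqref{eq:rec} and \eqref{eq:lloyd},
\begin{equation}\label{eq:quad}
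2L_{\tau_1,\tau_2}=\theta^2+(2\tau_1+2\tau_2-q)\theta+2\tau_1\tau_2-k .
\end{equation}
For $\tau\in\{0,t\}$, let $D_\tau$ be the distance between the roots of
$L_{\tau,0}$. By Lemma~\ref{l:balanced}, $D_\tau$ is a power of $p$ and
$D_\tau\ge q$. Moreover, $D_\tau^2=(2\tau-q)^2+4k$, and so
$$D_t^2-D_0^2=4t(t-q).$$

If $t<q$, then $D_0\ge2D_t$ and $3q^2\le D_0^2-D_t^2=4t(q-t)\le q^2$, a
contradiction. Hence $t>q$, $D_t=p^cD_0$ with $c\ge1$, and
$$D_0^2\,(p^{2c}-1)=4tq\,(t/q-1).$$
We compare the powers of $p$ on the two sides. If $p$ is odd, then
$D_0^2=tq$ and $p^{2c}+3=4t/q$. This forces $p=3$ and $t/q=3$; but then
$D_0^2=3q^2$, which is impossible. So $p=2$, $D_0^2=4tq$, and
\begin{equation}\label{eq:t}
t=4^cq,\qquad 4k=4tq-q^2 .
\end{equation}
The last equality determines $t$ from $k$ and $q$. The same argument
applies to $t_2$ if $t_2\ne q$. Therefore $t_2\in\{t,q\}$.

By Lemma~\ref{l:main}(a), the monic polynomial $2L_{t,t_2}$ has integer
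roots. By \eqref{eq:quad} and \eqref{eq:t}, its discriminant is
$4(t^2+t_2^2-t_2q)$. For $t_2=t$, this is $4^{c+1}q^2(2\cdot4^c-1)$, which
is not a square because $2\cdot4^c-1\equiv3\pmod4$.

Thus $t_2=q$, and the roots are $-q/2$ and $-q/2-2t$. By
Lemma~\ref{l:main}(b), both $k+q/2$ and $k+q/2+2t$ are powers of $2$. Their
difference is a power of $2$ as well, whence $k+q/2=2t$. By \eqref{eq:t},
this means $(q-2)(t-q/4)=0$. So $q=2$, $t=2\cdot4^c$, and $n=k=2t-1$.
Counting $K_{t_2}$, the graph has $4^{c+1}$ binary factors, as in (iii).
\end{proof}

\section{Two exceptional factors, radius at least 3}\label{s:e3}

The \emph{odd part} of a nonzero integer is its largest odd divisor. For odd
$j$, we write $j!!=1\cdot3\cdots j$.

\begin{proposition}\label{p:e3}
Theorem~\ref{th:two} holds for $e\ge3$.
\end{proposition}

\begin{proof}
Let $G$ have a nontrivial $e$-perfect code. By Lemma~\ref{l:balanced} and
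\eqref{eq:zero}, all roots of $P_e(x+1,n+1)$ are integers. Theorem~B with
$N=n+2$ gives $q=2$. By Lemma~\ref{l:smooth}, $t_1$, $t_2$, and $V$ are
powers of $2$. The case $t_1=t_2=2$ is Theorem~A, so assume $t=t_1\ge4$.
Put $M=n+1$. Lemma~\ref{l:div}(b,c) gives
\begin{equation}\label{eq:tM}
e+1\ \text{ divides }\ t-2,\qquad M\ge te\ge4e .
\end{equation}
In particular, $e\not\equiv3\pmod4$.

Write $i!\,P_i(y,M)$ as a polynomial $w_i$ in $\eta=M-2y$. Then
\begin{equation}\label{eq:w}
w_0=1,\qquad w_1=\eta,\qquad w_{i+1}=\eta w_i-i(M-i+1)w_{i-1}.
\end{equation}
Let $Z$ be the set of roots of $w_e$. It is symmetric about $0$. By
Lemma~\ref{l:balanced}, it consists of $e$ integers and is balanced modulo
every odd prime power. We consider three cases.

(1) \emph{$e$ is even.} Then $0\notin Z$. For an odd prime power $\ell^a$,
the number of elements of $Z$ divisible by $\ell^a$ is even and equals
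$\lfloor e/\ell^a\rfloor$ or $\lceil e/\ell^a\rceil$. This determines the
number uniquely. The same applies to the set
$\{\pm1,\pm3,\dots,\pm(e-1)\}$. So the odd part of the product of the
elements of $Z$ is $((e-1)!!)^2$. By \eqref{eq:w}, the absolute value of
this product is
$$|w_e(0)|=(e-1)!!\cdot M(M-2)\cdots(M-e+2).$$
The $e/2$ numbers $M,M-2,\dots,M-e+2$ lie in $(M/2,M]$, so their odd parts
are distinct. As the product of these odd parts is $(e-1)!!$, they are
$1,3,\dots,e-1$. But one of $M$ and $M-2$ is not divisible by $4$, and its
odd part is at least $(M-2)/2\ge2e-1$. This is a contradiction.

(2) \emph{$e=5$.} Let $Z=\{0,\pm\alpha,\pm\beta\}$, $0<\alpha<\beta$.
Modulo an odd prime, the zero class contains an odd number of elements of
$Z$, and at most two. So $\alpha$ and $\beta$ are powers of $2$, say
$\beta=2^c\alpha$. The elements of $Z$ are distinct modulo $9$ and modulo
every prime $\ell\ge5$. Hence the odd part $2^c+1$ of $\alpha+\beta$
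divides $3$, and $\beta=2\alpha$. By \eqref{eq:w},
$$w_5=\eta^5-10(M-2)\eta^3+(15M^2-50M+24)\eta .$$
Thus $5\alpha^2=10(M-2)$ and $4\alpha^4=15M^2-50M+24$. These give
$(M-4)(M-10)=0$, contrary to \eqref{eq:tM}.

(3) \emph{$e\equiv1\pmod4$ and $e\ge9$.} By Lemma~\ref{l:main}(a) and
\eqref{eq:roots}, the polynomial $L_{t_1,t_2}$ has $e-2$ distinct integer
roots with $|\theta|<2\sqrt{(e-2)n}$. Suppose that $n\ge36(e-2)$. Then the
corresponding numbers $n-\theta$ lie in $(2n/3,4n/3)$ and have distinct odd
parts. By Lemma~\ref{l:main}(b), $(2e-5)!!$ is at most the odd part of $e!$.
This inequality fails for $e=6$, where it reads $105\le45$. It then fails
for all larger $e$, since $2e-3\ge e+1$.

So $n<36(e-2)$, and \eqref{eq:tM} gives $t\le32$ and
$$(e,t)\in\{(9,32),\ (13,16),\ (29,32)\}.$$
The first pair is impossible, as it requires $288\le n+1\le252$. For the
other two, put $r=n+2-e$; then $0<r<35e-70$. Lemma~\ref{l:div}(a) with
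$j=1$ and $r$ binary coordinates shows that $e+1$ divides $r$. For $j=2,3$,
take $r+j-2$ binary coordinates and add either the coordinate of order $t$
or one more binary coordinate. Subtracting the two values of $\sigma_j$, we
find that
$$\binom{e+2}{2}\ \text{ divides }\ (t-2)r,\qquad
\binom{e+3}{3}\ \text{ divides }\ (t-2)\binom{r+1}{2}.$$
For both pairs, $e+2$ is odd and coprime to $t-2$, so it divides $r$.
Next, $4$ divides $\binom{e+3}{3}$ but not $t-2$, so $\binom{r+1}{2}$ is
even. Since $r$ is even, $4$ divides $r$. Hence $r\ge2(e+1)(e+2)$. This
gives $420\le r<385$ for $e=13$ and $1860\le r<945$ for $e=29$, a
contradiction.
\end{proof}

Propositions~\ref{p:e2} and~\ref{p:e3} prove Theorem~\ref{th:two}. For small
orders, its hypothesis on the number of exceptional factors can be dropped.

\begin{corollary}\label{c:16}
Let $e\ge3$ and $q_1,\dots,q_N\le16$. If
$K_{q_1}\times\dots\times K_{q_N}$ has a nontrivial $e$-perfect code, then
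it is $H(2e+1,2)$, or $e=3$ and it is $H(23,2)$.
\end{corollary}

\begin{proof}
We have $N\ge7$. If Theorem~\ref{th:two} does not apply, then
Lemma~\ref{l:pairs} gives three disjoint pairs of coordinates with
different orders. By Lemma~\ref{l:div}(b), the differences are multiples of
$e+1$, and they do not exceed $14$ in absolute value. For $e=3,4,5$, the
case $j=2$ of that lemma requires a difference divisible by $5,3,7$,
respectively. For $e=6$, the case $j=3$ requires one divisible by $3$. None
of these is possible. For $e\ge7$, the differences are $\pm(e+1)$, and
$\binom{e+2}{2}$ does not divide $(e+1)^2$.
\end{proof}

\section{Any number of exceptional factors}\label{s:log}

Throughout this section, the hypotheses of Theorem~\ref{th:log} hold.
Let $q$ be a most frequent order that is a power of a prime $p$, and let
$s_0\ge1$ be the number of factors whose order is not $q$.

\begin{lemma}\label{l:many}
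If $e$ exceeds an absolute constant, then $s_0>e/10$.
\end{lemma}

\begin{proof}
Suppose that $e$ is large and $s_0\le e/10$. We apply
Section~\ref{s:lloyd} with $s=\max(s_0,2)$ and $\Gamma=H(n,q)$, $n=N-s$.
By Lemma~\ref{l:div}(b,c), $Q\ge e+3$ and $N>eQ$, so $n\ge e^2$. By
Lemma~\ref{l:main}(a) and \eqref{eq:roots}, the polynomial $L$ has at least
$0.95e-2$ distinct integer roots with
$$|\theta|\le e(q-1)+2\sqrt{ek}\le k\bigl(e/n+2\sqrt{e/n}\,\bigr)
\le\varepsilon k,\qquad\varepsilon=3/\sqrt e\le1/3 .$$
For each of them, write $k-\theta=p^au$ with $u$ coprime to $p$. By
Lemmas~\ref{l:smooth} and~\ref{l:main}(b), the product of the numbers $u$
is at most $e!$.

We count the roots with $u\le U$, where $U=e^{3/2}/200$. For a fixed $a$,
the number $u$ lies between $(1-\varepsilon)k/p^a$ and
$(1+\varepsilon)k/p^a$, so it has at most $2\varepsilon k/p^a+1$ values.
Only the exponents $a$ with $3/4\le k/p^a\le3U/2$ can contribute. There are
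at most $\log_2U+2$ of them, and the sum of $k/p^a$ over them is at most
$3U$. So the count is at most
$$6\varepsilon U+\log_2U+2=0.09e+O(\log e).$$
For large $e$, at least $0.85e$ roots therefore have $u>U$. This gives
$e!\ge U^{0.85e}=e^{1.275e}/200^{0.85e}$, which is false for large $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:log}]
Lemma~\ref{l:div}(c) gives $Q\le N$. Since $Q\ge2$, it suffices to treat
large $e$. Put $j=\lfloor e/20\rfloor$. By Lemmas~\ref{l:many}
and~\ref{l:pairs}, there are $2j$ disjoint pairs of coordinates with
different orders. Let $\Pi$ be the product of all primes $\ell$ with
$e<\ell\le e+j$. Each such $\ell$ divides $\binom{e+j}{j}$. By
Lemma~\ref{l:div}(b), it divides at least one of any $j$ of the $2j$
differences, and hence more than $j$ of them. Thus $\Pi^j$ divides the
product of all $2j$ differences, and $\Pi\le Q^2$. By the prime number
theorem, $\ln\Pi=(1/20+o(1))e$. So $e\le(40+o(1))\ln Q$ as $e\to\infty$.
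\end{proof}

\section{Open problems}\label{s:open}

\begin{problem}
Is there a nontrivial perfect mixed code with $e\ge2$ and parameters
different from those in Theorem~\ref{th:two}{\rm(iii)}? In particular, can
$H(a,2)\times H(b,8)$ have a $2$-perfect code with $a,b\ge3$?
\end{problem}

\begin{problem}
Is the radius of a nontrivial perfect mixed code bounded by an absolute
constant, or at least by a function of the number of different orders?
\end{problem}

\begin{problem}
Remove the prime-power hypotheses from Theorems~\ref{th:two}
and~\ref{th:log}. For Theorem~\ref{th:two}, this includes the existence
problem for $2$-perfect codes in Hamming graphs.
\end{problem}

\end{document}
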